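\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Superlinearly many bichromatic closest pairs in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the smallest red--blue distance among $n$ red and blue points in $\R^3$ can occur $(1-o(1))\,n\log n/\log\log n$ times, so that no linear bound holds, and we give applications to relative neighborhood graphs, minimum spanning trees and unit balls.
\end{abstract}

\section{Introduction}

How often a given distance can occur in a finite set is one of the classical questions of combinatorial geometry (see \cite{BMP} for a survey). For the smallest distance among $n$ points of a Euclidean space of fixed dimension, a packing argument gives the answer $O(n)$. This argument breaks down if the points are colored red and blue and only distances between points of different colors are considered, since points of the same color may then be arbitrarily close. In the plane, the red--blue pairs at minimal distance still form a planar graph, so there are fewer than $2n$ of them. In dimension four and higher, Lenz's construction with two orthogonal circles gives $\lfloor n^2/4\rfloor$ pairs.

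The remaining case, dimension three, is tied to the computation of Euclidean minimum spanning trees \cite{AESW} and to the size of relative neighborhood graphs \cite{AM}. Edelsbrunner and Sharir \cite{ES} proved the upper bound $O(n^{4/3})$ in 1990. It was improved only recently, to $O(n\log^{20}n)$, by Cheng, Mo and Ding \cite{CMD}, who also report that Edelsbrunner and Pach have stated the determination of the maximal number as an open problem. As far as we are aware, no lower bound of more than linear order was known. It thus remained possible that three-space behaves like the plane.

We prove that it does not. The number of closest pairs can be at least $(1-o(1))\,n\log n/\log\log n$. Together with \cite{CMD}, this shows that the maximal number is $n(\log n)^{\Theta(1)}$; the exact power of the logarithm remains open. The construction is explicit and elementary. The red points lie on a circular cylinder of radius one. A unit ball centered near the axis meets this cylinder in an oval whose width is almost fixed, but whose height can be as small as we like. We take a short arc from each of several ovals of very different heights, and we add these arcs in the commutative group of rotations about and translations along the axis. The group provides the equal distances, and the separation of scales keeps the balls empty.

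The graph which we realize is the incidence graph of the points and axis-parallel lines of a grid. Sums of point sets are a standard source of repeated distances, and the order $n\log n/\log\log n$ is familiar from incidences between points and rectangles \cite{Ch, BCSTT, CH}. Ziegler's projected products of polygons \cite{Z} realize the same graph by points and supporting hyperplanes in $\R^4$, but they give no control of radii. Closest to our setting is the recent work of Cao, Xiao and Zhao \cite{CXZ} on $\eps$-nets. They use points on a parabolic cylinder, ellipses of fixed width, and balls of nearly equal radii which contain prescribed subsets. In our problem, all radii have to be exactly equal and the points have to lie exactly on the spheres.

The main results are formulated in Section 2 and proved in Sections 3 and 4. In Section 5, we show that superlinear growth persists if short cycles are forbidden, and Section 6 contains applications. In the final section, the condition of equal radii is slightly relaxed, which allows us to reach the order $n\log n$. None of the proofs depends on results from the papers mentioned above.

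\section{Definitions and results}

We denote the Euclidean norm in $\R^3$ by $\|\cdot\|$ and the natural logarithm by $\log$. A {\it configuration} is a pair $(R,B)$ of disjoint, non-empty, finite subsets of $\R^3$, the {\it red} and the {\it blue} points. A pair $(p,q)\in R\times B$ is a {\it closest pair} if it minimizes $\|p-q\|$ on $R\times B$. The closest pairs are the edges of a bipartite graph on $R\cup B$, the {\it closest pair graph}. Let $f(n)$ be the maximal number of closest pairs in a configuration with $|R|+|B|=n$, and let $f(n,m)$ be the corresponding maximum for $|R|=n$, $|B|=m$.

For integers $N\ge2$ and $r\ge1$, we consider the grid $[N]^r$, where $[N]=\{0,\dots,N-1\}$. A {\it line of direction $k$}, $k\in\{1,\dots,r\}$, is a set of $N$ elements of the grid which agree in all coordinates except the $k$th. Let $\Gamma(N,r)$ be the bipartite graph in which each line is joined to its elements. It has $N^r+rN^{r-1}$ vertices and $rN^r$ edges. Finally,
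$$Z=\{p(\theta,z):\theta,z\in\R\},\qquad p(\theta,z)=(\cos\theta,\sin\theta,z),$$
is the cylinder of radius one about the third coordinate axis.

\begin{theorem}\label{grid}
Let $N\ge2$, $r\ge1$ and $0<\eps\le1/2$. There are pairwise distinct points $p_i\in Z$, for $i\in[N]^r$, and $q_L\in\R^3$, for the lines $L$ of $[N]^r$, such that
\begin{equation}\label{pattern}
\|p_i-q_L\|=1\quad\text{if } i\in L,\qquad \|p_i-q_L\|>1\quad\text{if } i\notin L.
\end{equation}
In particular, $\Gamma(N,r)$ is a closest pair graph. Moreover, all $p_i$ are within distance $4\eps$ of $(1,0,0)$, and all $q_L$ are within distance $4\eps$ of the origin.
\end{theorem}

A suitable choice of $N$ and $r$ leads to the following estimates.

\begin{theorem}\label{main}
As $n\to\infty$, we have
\begin{equation}\label{bound1}
f(n)\ge(1-o(1))\,\frac{n\log n}{\log\log n}.
\end{equation}
For $n\ge3$ and $1\le m\le n$, we have
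\begin{equation}\label{bound2}
f(n,m)\ge\frac{n\log n}{4\log\lceil (n/m)\log_2n\rceil}.
\end{equation}
\end{theorem}

By \eqref{bound2}, the two colors need not be balanced: $f(n,m)/n$ tends to infinity whenever $m\le n$ and $m=n^{1-o(1)}$. The last assertion of Theorem \ref{grid} shows that a linear bound also fails for two clusters whose diameters are arbitrarily small compared with their distance.

\section{Unit spheres and the cylinder}

This section contains the proof of Theorem \ref{grid}. We begin by describing how certain unit balls meet $Z$. For $0<a\le1/2$ and $|t|\le1$, we have $\cos t\ge1/2$, so we can define
$$g_a(t)=a\sqrt{2\cos t-a^2}>0,\qquad w_a(t)=g_a(0)-g_a(t).$$
Both functions are even, and
\begin{equation}\label{gbounds}
a<g_a(0),\qquad g_a(t)\le g_a(0)<3a/2 .
\end{equation}
For $\phi,\zeta\in\R$, we put
$$q(a,\phi,\zeta)=\bigl(a^2\cos\phi,\ a^2\sin\phi,\ \zeta+g_a(0)\bigr).$$
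The unit ball with this center meets $Z$ in an oval with lowest point $p(\phi,\zeta)$, and $w_a$ describes the lower arc of the oval.

\begin{lemma}\label{oval}
Let $0<a\le1/2$. For $|t|\le|t'|\le1$, we have
\begin{equation}\label{wbounds}
0\le w_a(t)\le at^2,\qquad w_a(t')-w_a(t)\ge\frac a4\,(t'^2-t^2).
\end{equation}
For $|t|\le1$ and $s,\phi,\zeta\in\R$, the distance $D=\|p(\phi+t,\zeta+s)-q(a,\phi,\zeta)\|$ satisfies
\begin{itemize}
\item[\rm(a)] $D=1$, if $s=w_a(t)$,
\item[\rm(b)] $D>1$, if $s<w_a(t)$ or $s>3a$,
\item[\rm(c)] $D\le1$, if $w_a(t)\le s\le a$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $5u/6\le\sin u\le u$ for $0\le u\le1$, integration gives
\begin{equation}\label{cos}
\frac5{12}(t'^2-t^2)\le\cos t-\cos t'\le\frac12(t'^2-t^2).
\end{equation}
We have
$$w_a(t')-w_a(t)=\frac{2a^2(\cos t-\cos t')}{g_a(t)+g_a(t')}.$$
The denominator is less than $3a$, so the quotient is at least $\frac5{18}a(t'^2-t^2)$. For $t=0$, the denominator exceeds $a$, which yields $w_a(t')\le at'^2$. This proves \eqref{wbounds}. Further,
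\begin{align*}
D^2-1&=a^4-2a^2\cos t+(s-g_a(0))^2=(s-g_a(0))^2-g_a(t)^2\\
&=\bigl(s-w_a(t)\bigr)\bigl(s-g_a(0)-g_a(t)\bigr).
\end{align*}
As $w_a(t)\le a<g_a(0)+g_a(t)<3a$, the three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
We choose horizontal scales $h_0,\dots,h_r$ and vertical scales $a_1,\dots,a_r$ by
$$h_k=\eps\,(2N)^{-k},\qquad a_r=\eps,\qquad a_{k-1}=\frac{a_kh_k^2}{20}\quad(k=2,\dots,r).$$
Thus the $h_k$ decrease, whereas the $a_k$ increase. Summing geometric series, we obtain
\begin{equation}\label{scales}
(N-1)\sum_{m>l}h_m<\frac{h_l}2\quad(0\le l\le r),\qquad
\sum_{m<l}a_m<\frac{a_lh_l^2}{10}\quad(1\le l\le r).
\end{equation}
For $i=(i_1,\dots,i_r)\in[N]^r$, let
$$\theta(i)=\sum_{k=1}^rh_ki_k,\qquad z(i)=\sum_{k=1}^rw_{a_k}(h_ki_k),\qquad p_i=p(\theta(i),z(i)).$$
By \eqref{wbounds}, the $k$th summand of $z(i)$ lies in $[0,a_k]$. Hence $0\le\theta(i)<\eps/2$ and $0\le z(i)<2\eps$. If $l$ is the smallest index with $i_l\ne j_l$, then \eqref{scales} implies
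\begin{equation}\label{sep}
|\theta(j)-\theta(i)|>h_l/2 .
\end{equation}
In particular, the points $p_i$ are pairwise distinct.

Let $L$ be a line of direction $k$, and let $i$ be the element of $L$ with $i_k=0$. We define
$$q_L=q(a_k,\theta(i),z(i)).$$
To prove \eqref{pattern}, we take $j\in[N]^r$ and apply Lemma \ref{oval} with $a=a_k$ and
$$t=\theta(j)-\theta(i),\qquad s=z(j)-z(i).$$
Notice that $|t|<1$. There are three cases.

First, let $j\in L$. Then $t=h_kj_k$ and $s=w_{a_k}(t)$, and so $\|p_j-q_L\|=1$.

Second, assume that $j_l\ne i_l$ for some $l>k$, and let $l$ be the largest such index. By \eqref{wbounds}, the $l$th summands of $z(j)$ and $z(i)$ differ by at least $a_lh_l^2/4$. The later summands agree, and for $m<l$ the $m$th summands differ by at most $a_m$. Using \eqref{scales}, we get
$$|s|>\frac{a_lh_l^2}4-\frac{a_lh_l^2}{10}=3a_{l-1}\ge3a_k .$$
Therefore, either $s>3a_k$ or $s<0\le w_{a_k}(t)$. In both cases, $\|p_j-q_L\|>1$.

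Third, assume that $j\notin L$, but $j_m=i_m$ for all $m>k$. Then the smallest index $l$ with $j_l\ne i_l$ is less than $k$, and \eqref{sep} gives
$$|t|>h_{k-1}/2=Nh_k\ge(j_k+1)h_k .$$
From \eqref{wbounds}, we infer
$$w_{a_k}(t)\ge w_{a_k}(h_kj_k)+\frac{a_kh_k^2}4 .$$
On the other hand, $i_k=0$ and \eqref{scales} show that
$$s\le w_{a_k}(h_kj_k)+\sum_{m<k}a_m<w_{a_k}(h_kj_k)+\frac{a_kh_k^2}{10}.$$
Hence $s<w_{a_k}(t)$, and again $\|p_j-q_L\|>1$.

Thus \eqref{pattern} holds. It implies that different lines yield different points $q_L$, and that no $q_L$ coincides with a point $p_i$. Finally, $\|p_i-(1,0,0)\|\le\theta(i)+z(i)<4\eps$ and $\|q_L\|\le\eps^2+2\eps+3\eps/2\le4\eps$.
\end{proof}

\begin{example}
For $N=r\ge2$, we obtain $r^r$ red and $r^r$ blue points, each of which belongs to exactly $r$ closest pairs. So there are regular closest pair graphs of every degree. For $r=5$, the $6250$ points determine $15625$ closest pairs, which is more than any planar configuration of this size can have.
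\end{example}

\section{Lower bounds}

In this section, we deduce Theorem \ref{main}. We shall repeatedly use the following observation. If a configuration has minimal red--blue distance $1$ and $e$ closest pairs, then the union of $c$ translates which are sufficiently far apart has $ce$ closest pairs. Further points of either color can be added, far from each other and from the translates, without changing the closest pair graph except for isolated vertices.

\begin{proof}[Proof of Theorem \ref{main}]
For large $n$, we put
$$N=\lceil\log n\rceil,\qquad r=\left\lfloor\frac{\log n}{\log N}\right\rfloor-1 .$$
Then $r=(1+o(1))\log n/\log\log n$, $r/N\to0$ and $N^r\le n/N$. The configuration from Theorem \ref{grid} has $M=N^r(1+r/N)=o(n)$ points. Taking $\lfloor n/M\rfloor$ translates, we get
$$f(n)\ge\left\lfloor\frac nM\right\rfloor rN^r\ge\frac{(n-M)\,r}{1+r/N}=(1-o(1))\,nr,$$
which is \eqref{bound1}.

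For \eqref{bound2}, let $N=\lceil(n/m)\log_2n\rceil\ge2$. If $N>n$, the assertion follows from $f(n,m)\ge n$, which is seen by placing all red points on the unit sphere about one blue point. If $N\le n$, let $r=\lfloor\log n/\log N\rfloor\ge1$ and $c=\lfloor n/N^r\rfloor\ge1$. Then
$$\frac{\log n}{2\log N}\le r\le\log_2n,\qquad \frac n2\le cN^r\le n .$$
Hence, $c$ translates of the configuration from Theorem \ref{grid} have at most $n$ red points and $crN^{r-1}\le nr/N\le m$ blue points. They determine $crN^r\ge nr/2$ closest pairs, and \eqref{bound2} follows.
\end{proof}

\section{Large girth}

For $r\ge2$, the graph $\Gamma(N,r)$ contains many cycles of length eight. We now show, by the usual random deletion method, that short cycles are not needed for superlinear growth. The exponent which we obtain does not depend on the girth.

\begin{theorem}\label{girth}
For each integer $g\ge2$, there is a constant $c_g>0$ with the following property. For all sufficiently large $n$, there is a configuration of $n$ points whose closest pair graph has no cycle of length at most $2g$ and has at least
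$$c_g\,n\left(\frac{\log n}{\log\log n}\right)^{1/3}$$
edges.
\end{theorem}

\begin{proof}
Let $C=2g^{g+2}$, $N\ge2$ and $r=CN^3$. A cycle of length $2\ell$ in $\Gamma(N,r)$ is determined by a closed walk of $\ell$ steps in $[N]^r$, each of which changes exactly one coordinate. Every coordinate which is changed at all is changed at least twice. So the number $d$ of these coordinates is at most $\ell/2$. For given $d$, there are $N^r$ choices for the starting point and at most $r^d\ell^\ell$ choices for the sequence of directions. The last step in each direction is forced, and there are at most $N$ choices for each of the other steps. Since $r\ge N$, the number of cycles of length $2\ell$ is at most
$$N^r\ell^\ell\sum_{1\le d\le\ell/2}r^dN^{\ell-d}\le N^r\ell^{\ell+1}(rN)^{\ell/2}.$$

We select each line independently with probability $N/r$. The expected number of selected lines is $N^r$. A cycle of length $2\ell$ contains $\ell$ distinct lines, so the expected number of cycles of length at most $2g$ which use only selected lines is at most
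$$\sum_{\ell=2}^gN^r\ell^{\ell+1}\left(\frac{N^3}r\right)^{\ell/2}\le\frac{N^rg^{g+2}}C=\frac{N^r}2 .$$
Hence, for some selection, the number of lines exceeds the number of these cycles by at least $N^r/2$. After removing one line from each cycle, and further lines if necessary, we are left with $\lceil N^r/2\rceil$ lines. In Theorem \ref{grid}, we keep all red points, and the blue points belonging to these lines. This configuration has at most $2N^r$ points and at least $N^{r+1}/2$ closest pairs, and its closest pair graph has no cycle of length at most $2g$.

For given large $n$, let $N$ be maximal with $2N^{CN^3}\le n$. Then $N\le\log n$ and $C(N+1)^3\log(N+1)>\log(n/2)$. Therefore, $N$ is at least a positive multiple, depending only on $g$, of $(\log n/\log\log n)^{1/3}$. Taking $\lfloor n/(2N^r)\rfloor\ge n/(4N^r)$ translates as in Section 4, we obtain at least $nN/8$ closest pairs.
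\end{proof}

\section{Applications}

We turn to three quantities which are bounded from below by $f(n)$.

The {\it relative neighborhood graph} of a finite set $S\subset\R^3$ joins $p,q\in S$ if there is no $x\in S$ with $\max\{\|x-p\|,\|x-q\|\}<\|p-q\|$. The analogous graph in the plane has linear size, and in dimension four it can have quadratic size (see \cite{JT}). In $\R^3$, Agarwal and Matou\v sek \cite{AM} proved the upper bound $O(n^{4/3})$. Here too, we know of no earlier superlinear example.

\begin{corollary}\label{rng}
Each of the following numbers can be at least $(1-o(1))\,n\log n/\log\log n$:
\begin{itemize}
\item[\rm(a)] the number of edges of the relative neighborhood graph of $n$ points in $\R^3$,
\item[\rm(b)] the number of edges in the union of all Euclidean minimum spanning trees of $n$ points in $\R^3$,
\item[\rm(c)] the number of common points of two unions of congruent closed balls in $\R^3$, $n$ balls altogether, if the two unions have disjoint interiors.
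\end{itemize}
\end{corollary}

\begin{proof}
Let $(R,B)$ be a configuration of $n$ points with $f(n)$ closest pairs, scaled so that these have distance $1$. Let $(p,q)$ be a closest pair.

Every red point has distance at least $1$ from $q$, and every blue point has distance at least $1$ from $p$. Hence $pq$ is an edge of the relative neighborhood graph of $R\cup B$, which gives (a).

Let $T$ be a minimum spanning tree of $R\cup B$. The path from $p$ to $q$ in $T$ contains an edge between a red and a blue point, and this edge has length at least $1$. Replacing it by $pq$, we get a minimum spanning tree which contains $pq$. This proves (b).

For (c), we take the balls of radius $1/2$ about the red points and about the blue points. A point lies in both unions if and only if it is the midpoint of a closest pair. At such a point, no open red ball and no open blue ball is present, and exactly one sphere of each color passes through it, since every red center at distance $1/2$ must be antipodal to every blue center at distance $1/2$. Thus the two unions have exactly $f(n)$ common points. In particular, their interiors are disjoint.
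\end{proof}

\section{Nearly congruent spheres}

It remains open whether the factor $\log\log n$ in \eqref{bound1} can be removed. In this section, we show that it can be removed in two closely related problems. In the first, the points may lie inside the unit balls. In the second, the balls are empty, but their radii may differ by an arbitrarily small amount.

We again work on $Z$, but now all ovals have their lowest points at the same height. As in \cite{CXZ}, one coordinate is encoded additively and the other multiplicatively. The graph which we realize is a subgraph of the hypercube; representations of the hypercube itself by points and halfspaces in bounded dimension were found in \cite{GHIS}.

Let $r\ge2$. In the following, $X$ runs through the subsets of $\{1,\dots,r\}$ of even cardinality and $Y$ through those of odd cardinality. We write $X\prec Y$ if $Y$ arises from $X$ by adding one element.

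\begin{theorem}\label{near}
For $0<\eps\le1$, there are pairwise distinct points $p_X\in Z$ with the following properties.
\begin{itemize}
\item[\rm(a)] There are closed unit balls $K_Y$ such that $p_X\in K_Y$ if and only if $X\prec Y$.
\item[\rm(b)] There are spheres $S_Y$ with radii between $1$ and $1+\eps$ such that $p_X$ lies on $S_Y$ if $X\prec Y$, and strictly outside $S_Y$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
For $|t|\le1$, let $v(t)=1-\sqrt{\cos t}=(1-\cos t)/(1+\sqrt{\cos t})$. By \eqref{cos},
\begin{equation}\label{vbounds}
t^2/5\le v(t)\le t^2/2 .
\end{equation}
We put $t_1=1/2$ and $\lambda_m=1/v(t_m)$, where $t_2,\dots,t_r>0$ are chosen successively so small that
\begin{equation}\label{lac}
t_m\le t_{m-1}/3,\qquad \lambda_m>80\,t_{m-1}^{-2}\,\lambda_1\cdots\lambda_{m-1}.
\end{equation}
Then $\lambda_m\ge8$ for all $m$. For $A\subset\{1,\dots,r\}$, let
$$\theta(A)=\sum_{m\in A}t_m,\qquad z(A)=\frac{\eps}{\lambda_1\cdots\lambda_r}\prod_{m\in A}\lambda_m .$$
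Thus $0\le\theta(A)<3/4$ and $0<z(A)\le\eps$. If $k$ is the smallest element of the symmetric difference of $A$ and $A'$, then $|\theta(A)-\theta(A')|>t_k/2$. Hence the points $p_X=p(\theta(X),z(X))$ are pairwise distinct.

For given $X$ and $Y$, we abbreviate $t=\theta(X)-\theta(Y)$, $s=z(X)$ and $\zeta=z(Y)$. If $Y=X\cup\{m\}$, then $t=-t_m$ and
\begin{equation}\label{inc}
s=\zeta\,v(t),\qquad |t|\le1/2 .
\end{equation}
If $X\prec Y$ does not hold, we claim that
\begin{equation}\label{noninc}
s>2\zeta\qquad\text{or}\qquad s<\zeta t^2/20 .
\end{equation}
Indeed, let $k$ be the smallest and $l$ the largest element of the symmetric difference of $X$ and $Y$. If $l\in X$, then $s/\zeta\ge\lambda_l/(\lambda_1\cdots\lambda_{l-1})>2$. If $l\in Y$, then $k<l$, and \eqref{lac} yields
$$\frac s\zeta\le\frac{\lambda_1\cdots\lambda_{l-1}}{\lambda_l}<\frac{t_{l-1}^2}{80}\le\frac{t_k^2}{80}<\frac{t^2}{20}.$$

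For (a), let $a=\zeta/5$, and let $K_Y$ be the unit ball with center $q(a,\theta(Y),0)$. In the case \eqref{inc}, we get $w_a(t)\le at^2\le s\le a$ from \eqref{wbounds} and \eqref{vbounds}. In the case \eqref{noninc}, we have $s>3a$ or $s<at^2/4\le w_a(t)$. So (a) follows from Lemma \ref{oval}.

For (b), let $d=\zeta^2/2$, and let $S_Y$ be the sphere with radius $\sqrt{1+d^2}<1+\eps$ and center $c_Y=(d\cos\theta(Y),d\sin\theta(Y),\zeta)$. Then
\begin{align*}
\|p_X-c_Y\|^2-(1+d^2)&=(s-\zeta)^2-\zeta^2\cos t\\
&=\bigl(s-\zeta v(t)\bigr)\bigl(s-2\zeta+\zeta v(t)\bigr).
\end{align*}
This vanishes in the case \eqref{inc}. In the case \eqref{noninc}, it is positive by \eqref{vbounds}.
\end{proof}

There are $n=2^{r-1}$ sets $X$, equally many sets $Y$, and $r2^{r-2}$ pairs with $X\prec Y$. The balls, and likewise the spheres, are pairwise distinct, since their centers have different angular coordinates. If $X\ne X'$ and $X,X'\prec Y$, then $Y=X\cup X'$, so the graph of the relation $\prec$ contains no $K_{2,2}$. The map $x\mapsto(x,\|x\|^2)$ turns spheres into hyperplanes of $\R^4$ and their exteriors into open halfspaces. We therefore arrive at the following result.

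\begin{corollary}
Let $n\ge2$ be a power of two. In each of the following settings, there is an example whose incidence graph contains no $K_{2,2}$ and has $\frac n2\log_2(2n)$ edges:
\begin{itemize}
\item[\rm(a)] $n$ points and $n$ closed unit balls in $\R^3$, where incidence means containment,
\item[\rm(b)] $n$ points in $\R^4$ and $n$ supporting hyperplanes of their convex hull.
\end{itemize}
\end{corollary}

For comparison with (a), Chan and Har-Peled \cite{CH} showed that $K_{2,2}$-free incidence graphs have $O(n)$ edges for discs in the plane and $O(n\log n/\log\log n)$ edges for axis-parallel rectangles. The setting of (b) is the one through which the upper bound in \cite{ES} was obtained, and the polytopes in \cite{Z} give the order $n\log n/\log\log n$ there. Finally, Theorem \ref{near}(b) shows that a proof of $f(n)=o(n\log n)$, if this estimate is true, would have to distinguish equal radii from nearly equal ones.

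\end{document}
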